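# Representatives for Strings and Bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a diagram of vector spaces that looks like a zigzag locally but may close up or cross itself, we want bases that split it into strings and bands, the analogs of bars for such shapes. Examples include periodic zigzags, matrix pencils, modules over string algebras, and chain complexes modulo $xy$. We encode each as a family of spaces with two flags, glued along their quotients. A string may return to the same space many times, so there is no direction in which to sweep. Instead, we refine all the flags at once, doubling in every round how far they see along the strings, and we correct the resulting bases with a second doubling. For total dimension $n$, the algorithm takes $O(n^\omega\log n)$ time, deterministically and over any field. This is optimal up to the logarithm. For a periodic zigzag of size $m$, after $O(m^\omega\log m)$ preprocessing, we report any representative of size $C$ in $O(\log m+C)$ time.

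## 1 Introduction

A barcode records when topological features exist. To locate them, one needs *representatives*: bases of the homology groups in which every map of the diagram pairs basis vectors with basis vectors. For a filtration or a zigzag with $m$ steps, the barcode takes matrix multiplication time, $O(m^\omega)$ [18, 19]. Dey, Hou, and Morozov [10] showed that the same computation yields a compact apex representative for every bar, from which an individual cycle can be reported in output-sensitive time.

Paths are not the only diagrams with a barcode. In a periodic zigzag, such as the levelset zigzag of a circle-valued map, bars wind around the circle and some never end [4]. Conley–Morse barcodes live on branching diagrams [9]. The boundary of a two-parameter module is a family of closed curves [2]. In each case the summands are *strings*, which are bars that may revisit a space, and *bands*, which are closed strings that carry an invertible matrix. The same two kinds of summands classify matrix pencils, modules over string algebras [5], and the complexes used in knot Floer homology [3, 8].

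Computing them is another matter. Fast zigzag algorithms process the spaces in order of time, and here no such order exists. The classical proofs follow a string one step at a time, which can take $\Theta(n)$ rounds of elimination in total dimension $n$. For pencils, the rounds can be arranged to take cubic time [1], and the sizes of the singular blocks follow from a fast polynomial kernel computation [23]. For an arbitrary string algebra, the general-purpose algorithm [6] starts from the endomorphism algebra, a linear system with $n^2$ unknowns. Decomposing an interval-decomposable multiparameter module takes $O(n^3)$ time [11].

We show that $O(\log n)$ rounds of ordinary persistence and matrix products suffice. Our main result, Theorem 9, finds all strings and bands, with their bases, in $O(n^\omega\log n)$ time. Section 7 applies it to every string algebra, to periodic zigzags of simplicial complexes, and to complexes modulo $xy$. It also lists the intervals of a two-parameter module, promised to be a sum of intervals, within the same bound.

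The classification itself is classical [5, 14, 20], although our proof does not assume it. Our flags are the functorial filtrations of Gelfand and Ponomarev [14] and Ringel [21]. Pushing errors along strings is close to the arrow sliding of Hanselman, Rasmussen, and Watson [15]. Doubling is familiar from string matching [16] and from characteristic polynomials [17]. Our contribution is to double both the filtrations and the sliding, for all words simultaneously, at the cost of a few matrix products per round. We do not improve the bound for an ordinary zigzag, and we do not cover tame problems with forks, such as the four-subspace problem.

## 2 Background

The reader is expected to know persistent and zigzag homology. No representation theory is needed.

We fix a field $\mathbb F$ and count field operations and operations on indices. Let $\omega>2$ be such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ time. Inverses and kernels then have the same cost. For $d'\le d\le n$, multiplying an $n\times d$ matrix by a $d\times d'$ matrix takes $O(d\,n^{\omega-1})$ time. If $X$ is a tuple of vectors and $T$ is a matrix, $XT$ denotes the tuple of linear combinations given by the columns of $T$.

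**Persistence.** For an $n\times n$ matrix $D$, a decomposition $R=DV$ takes $O(n^\omega)$ time [19]. Here $V$ is invertible and upper-triangular, and the lowest non-zero entries of the columns of $R$ lie in distinct rows. A basis is *adapted* to a nested sequence of subspaces, a *flag*, if each subspace is spanned by a part of the basis.

**Lemma 1.** *Given two flags in an $n$-dimensional space, each with an adapted basis, one can compute a basis adapted to both in $O(n^\omega)$ time.*

*Proof.* Order each basis along its flag, and let $D$ express the second basis in terms of the first. The columns of $R$ are adapted to the second flag because $V$ is triangular. They are adapted to the first because their lowest entries occupy all the rows. ∎

**Zigzag representatives.** Consider a zigzag of simplicial complexes $K_i$ of bounded dimension. It starts and ends with the empty complex and has $m$ insertions and deletions. We treat each insertion as a new simplex, so a simplex $\tau$ is present during one interval $[\min\tau,\max\tau]$. We use the apex representatives of [10] through their slices, as follows.

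**Lemma 2** ([10, Sections 4–7 and Appendix A]). *In $O(m^\omega)$ time, one can compute the barcode in dimension $p$ and, for each bar $[b,d]$, a cycle $w$, a $(p+1)$-chain $c$, and times $t_\tau\in[\min\tau,\max\tau]$ for $\tau\in c$, such that the cycles*
$$z(i)=w+\sum_{t_\tau\le i}c_\tau\,\partial\tau,\qquad i\in[b,d],$$
*are compatible representatives. If the class is killed in $K_{d+1}$, then all $t_\tau\le d+1$ and $w+\partial c=0$. If it is killed in $K_{b-1}$, then all $t_\tau\ge b-1$ and $w=0$.*

The coefficient of a simplex in $z(i)$ changes only at the times of its cofaces. Therefore $z$ fits in an interval tree of size $O(m)$, built in $O(m\log m)$ time, which reports a cycle $z(i)$ of size $C$ in $O(\log m+C)$ time [10].

**Linear relations.** A linear relation $\sim$ between spaces $H$ and $H'$ is a subspace of $H\oplus H'$. It induces an isomorphism
$$\frac{\{x\mid x\sim y\text{ for some }y\}}{\{x\mid x\sim0\}}\;\longrightarrow\;\frac{\{y\mid x\sim y\text{ for some }x\}}{\{y\mid 0\sim y\}},\tag{1}$$
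and $x\sim y$ holds exactly when the classes of $x$ and $y$ are defined and correspond.

## 3 Setup

**Flag diagrams.** A *flag diagram* consists of the following data.

- A finite set of *joints* $v$, each with a space $H_v$ of dimension $n_v\geq1$ and two *sides*. The side opposite to $s$ is $\bar s$.
- For each side, a totally ordered set of *letters* $a$ and a flag of subspaces $U_a$ that ends with the whole space. Different sides have different letters. We write $U_a^-$ for the preceding subspace, or $0$ if there is none, and $G_a=U_a/U_a^-$.
- A pairing $a\leftrightarrow a^*\ne a$ of some of the letters, which we call *linked*, and isomorphisms $\varphi_a:G_a\to G_{a^*}$ with $\varphi_{a^*}=\varphi_a^{-1}$.

In representation theory, this is a representation of a bunch of chains [3, 20]. We discard letters with $G_a=0$. The input gives an adapted basis for each side and the matrices of the maps $\varphi_a$. We set
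$$n=\sum_v n_v,\qquad S=\sum_v n_v^\omega\le n^\omega .$$
A vector of an adapted basis has a letter, the least $a$ such that $U_a$ contains it.

**Strings and bands.** Suppose every joint has a basis adapted to both of its flags. A *track* of *width* $r$ is a sequence $X_1,\dots,X_k$ of disjoint $r$-tuples of basis vectors. The vectors of $X_i$ lie in one joint and share both letters, one called *incoming* and the other, $a_i$, *outgoing*. For $i<k$, the incoming letter of $X_{i+1}$ is $a_i^*$, and
$$\varphi_{a_i}[X_i]=[X_{i+1}].$$
A track must be of one of two types.

- In a *string*, the two remaining letters are not linked.
- In a *band*, $a_k^*$ is the incoming letter of $X_1$, and $\varphi_{a_k}[X_k]=[X_1]\,T$ for an invertible matrix $T$, the *monodromy*.

The bases are *compatible* if they are partitioned into tracks. Each track then spans a direct summand of the diagram. Our goal is to compute compatible bases.

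**Words.** For a linked letter $a$, write $x\sim_a y$ if $x\in U_a$, $y\in U_{a^*}$, and $\varphi_a[x]=[y]$. A letter *follows* $a$ if it lies on the side opposite to that of $a^*$. A *word* is a sequence of letters, each following the previous one. It belongs to the side of its first letter, and it is *open* if its last letter is linked.

For an open word $u=a_1\cdots a_k$, let $\sim_u$ be the composition of the relations $\sim_{a_i}$. Its converse is the relation of the word $u^*=a_k^*\cdots a_1^*$. For a subspace $W$, let
$$u(W)=\{x\mid x\sim_u y\text{ for some }y\in W\}.$$
For a word $ua$, define $U_{ua}=u(U_a)$ and $U^-_{ua}=u(U_a^-)$. For any word $w$, let $G_w=U_w/U_w^-$. Composition is associative, so
$$U_{uw}=u(U_w),\qquad U^-_{uw}=u(U^-_w).\tag{2}$$

If $u$ is open, then $U_u$ is the domain of $\sim_u$ and $U_u^-=u(0)$. By (1), the relation $\sim_u$ is given by an isomorphism $\varphi_u:G_u\to G_{u^*}$. In these terms, (2) says that
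$$U_{u^*w}/U^-_{u^*}=\varphi_u\big(\text{image of }U_w\cap U_u\text{ in }G_u\big).\tag{3}$$

A word has *depth* $L$ if it has length $L$, or if it is shorter and not open. We order the words of one depth on one side lexicographically. A word $w$ *occurs* if $G_w\neq0$.

**Claim 3.** *On each side, the subspaces $U_w$ of depth $L$ form a flag in which $U_w^-$ is the predecessor of $U_w$. This flag refines the flag of depth $L-1$. For $L\ge2n$, it no longer changes.*

*Proof.* Use induction on $L$. The words of depth $L$ that begin with a linked letter $a$ are the words $aw$, with $w$ of depth $L-1$. By (2), their subspaces arise by applying $a(\cdot)$ to a flag, so they run from $a(0)=U_a^-$ to $U_a$. Likewise, the one-letter extensions of an open word $u$ run from $U_u^-$ to $U_u$. This proves the first two statements.

The total number of occurring words of depth $L$ is non-decreasing in $L$ and lies between $2$ and $2n$. Hence for some $L<2n$, the flags of depths $L$ and $L+1$ consist of the same subspaces on every side. By (2), the same then holds for $L+1$ and $L+2$, and so on. ∎

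**Remark.** A single nilpotent map $N$ gives one joint, with flags $\ker N\subseteq H$ and $\operatorname{im}N\subseteq H$, where $H/\ker N$ is linked to $\operatorname{im}N$. The flags of depth $L$ consist of the kernels and the images of $N,\dots,N^L$. So depth $\Theta(n)$ can be necessary.

## 4 Doubling

The number of words grows exponentially with the depth, but at most $2n$ words of each depth occur. Moreover, (3) treats a long word exactly like a single letter. We use this to double the depth at every round.

At depth $L$, Algorithm 1 maintains two things:

- for every side $s$, a basis $E_s$ adapted to the flag of depth $L$, with each vector labeled by its word;
- for every $e\in E_s$ whose label $u$ is open, a vector $e^\#$ with $e\sim_u e^\#$.

The input provides both at depth 1.

> **Algorithm 1** Double-Flags
>
> **Output:** for each joint, a basis adapted to both flags at every depth
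>
> 1. **for** $L=1,2,4,\dots$ **while** $L<2n$:
> 2.   at each joint, compute a basis $B_v$ adapted to both flags of depth $L$
> 3.   **for** each $b\in B_v$ and each side $s$ of $v$ on which the word $u$ of $b$ is open:
> 4.     write $b=\sum_{e\in E_s}c_e\,e$, and let $b^s$ be the sum of $c_e\,e^\#$ over the vectors $e$ labeled $u$
> 5.     label $b^s$ with $u^*w$, where $w$ is the word of $b$ on side $\bar s$
> 6.   on every side, replace the vectors with open labels by the vectors $b^s$ whose labels belong to that side
> 7.   whenever both $b^s$ and $b^{\bar s}$ exist, set $(b^s)^\#=b^{\bar s}$
> 8. at each joint, return a basis $B_v$ adapted to the two final flags

**Correctness.** By Claim 3, it suffices to check one round.

**Claim 4.** *A round turns valid data of depth $L$ into valid data of depth $2L$.*

*Proof.* A word that is not open has no extensions, so its vectors remain valid.

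Let $u$ be an open word on side $s$. The vectors $b$ with word $u$ give a basis of $G_u$. By Line 4, $b\sim_u b^s$. Hence the classes $[b^s]=\varphi_u[b]$ form a basis of $G_{u^*}$.

Because $B_v$ is adapted to both flags, the image of $U_w\cap U_u$ in $G_u$ is spanned by those $b$ whose word on side $\bar s$ is at most $w$. By (3), the corresponding vectors $b^s$ span $U_{u^*w}$ modulo $U^-_{u^*}$. So the new bases are adapted and correctly labeled.

Finally, the label $u^*w$ is open exactly when $w$ is open. In that case $b^s\sim_{u^*}b\sim_w b^{\bar s}$, which justifies Line 7. ∎

**Running time.** We never spell out a word. It is named by its rank on its side. We store its first letter, the names of its two halves, and, if it is open, the name of its reverse. Sorting the pairs of halves takes $O(n)$ time per round.

By Lemma 1, Line 2 and the coefficients in Line 4 take $O(S)$ time. For an open word $u$, let $d_u=\dim G_u=\dim G_{u^*}$, and let $v(u)$ be the joint of $u^*$. Computing all vectors $b^s$ for $u$ is a product of an $n_{v(u)}\times d_u$ matrix and a $d_u\times d_u$ matrix. The words $u^*$ on one side of a joint $v$ have total dimension at most $n_v$. Therefore
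$$\sum_u d_u\,n_{v(u)}^{\omega-1}\le 2S.\tag{4}$$
Algorithm 1 takes $O(S\log n)$ time.

## 5 Cells

From now on, basis vectors are those returned by Algorithm 1. On each side, the words of a basis vector at increasing depths extend one another. Their limit, finite or infinite, is its *full word*. By Claim 3, distinct full words of basis vectors already differ at depth $2n$.

Let $\Phi_a$ be the matrix of $\varphi_a$ in these bases. A column is a basis vector with full words $aw$ and $u$ on its two sides; we give it the *key* $(w,u)$. A row is a basis vector with full words $a^*u'$ and $w'$; we give it the key $(w',u')$.

**Claim 5.** *If an entry of $\Phi_a$ is non-zero, then $w'\le w$ and $u'\le u$. For each key, the block of $\Phi_a$ formed by the rows and columns with that key is square and invertible.*

*Proof.* Let $b$ be the column, and truncate $w$ and $u$ to an arbitrary depth. Since $b\in U_{aw}=a(U_w)$, there is $y\in U_w$ with $b\sim_a y$. Since $b\in U_u$, we also have $y\in a^*(U_u)=U_{a^*u}$. The basis is adapted to both flags, so $y$ involves only vectors that satisfy both inequalities at this depth. This proves the first statement.

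The same holds for $\Phi_{a^*}=\Phi_a^{-1}$. Both matrices are thus triangular for the product order on the keys. It follows that their diagonal blocks are inverse to each other. ∎

A *cell* is a maximal set of basis vectors in one joint that have the same two full words. An *oriented cell* $i$ is a cell with one side chosen as forward, and $\bar i$ is the same cell with the other choice. We write $B_i$ for its tuple of basis vectors and $a_i$ for its first forward letter.

If $a_i$ is linked, Claim 5 gives a *successor*, denoted $i+1$. It is the cell at $a_i^*$ with the same key, oriented so that $a_i^*$ is on its backward side. Let $T_i$ be the invertible block of $\Phi_{a_i}$ from $i$ to $i+1$. The successor of $\overline{i+1}$ is $\bar i$, with block $T_i^{-1}$.

Each side of a cell has at most one link. It is never linked to itself, because $a^*\ne a$. So the cells form disjoint paths and cycles. We orient each of them arbitrarily and call the resulting oriented cells *positive*.

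The successors can be found by sorting. The rows and columns of $\Phi_a$ have the same keys, and Algorithm 1 has ranked both coordinates of the keys among the rows and among the columns. It remains to match the values in order. Together with the change of basis that produces the matrices $\Phi_a$, this takes $O(S)$ time.

## 6 Repair

If every $\Phi_a$ were block-diagonal, the paths and cycles of cells would give the tracks. We now remove the other entries. Each one involves a strictly smaller word in at least one direction, and we push it in that direction until it vanishes.

**Pushing.** Define a linear map $\rho_a$ from the joint of $a$ to the joint of $a^*$. It applies $\Phi_a$ to the basis vectors with letter $a$ and sends the others to zero. Then $\rho_a\rho_{a^*}$ is the coordinate projection onto the vectors with letter $a^*$. For $x\in U_a$ and $y\in U_{a^*}$,
$$x\sim_a y\iff\rho_a\,x=\rho_a\rho_{a^*}\,y.\tag{5}$$
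For an open word $u=a_1\cdots a_L$, let $\rho_u=\rho_{a_L}\cdots\rho_{a_1}$.

**Claim 6.** *Let $u$ be an open word of length $L$, and let $b$ be a basis vector in its joint. If the word of $b$ at depth $L$ is smaller than $u$, then $\rho_ub=0$. If the full word of $b$ is $uw$, then $\rho_ub$ involves only vectors whose full word, on the side of $w$, is at most $w$.*

*Proof.* If the first letter of $b$ is not $a_1$, then $\rho_{a_1}b=0$. Otherwise, by Claim 5, $\rho_{a_1}b$ involves only vectors whose full word is at most that of $b$ with its first letter removed. Both statements follow by induction on $L$. ∎

For an oriented cell $i$, let $N_i$ be the span of the basis vectors in its joint whose forward word is strictly smaller than that of $i$ and whose backward word is at most that of $i$. By Claim 5,
$$\rho_{a_i}(N_i)\subseteq N_{i+1}.\tag{6}$$

**Errors.** Let $i$ be a positive cell with a successor, and let $a=a_i$. By Claim 5, we can split the coordinates of the error on this link as
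$$\rho_aB_i-B_{i+1}T_i=Z_i'+Z_i'' ,\tag{7}$$
with $Z_i'$ in $N_{i+1}$ and $Z_i''$ in $N_{\overline{i+1}}$. Both parts involve only vectors with letter $a^*$. Set
$$Q_{i+1}=Z_i'\,T_i^{-1},\qquad Q_{\bar i}=-\rho_{a^*}Z_i'' .$$
This defines $Q_j$ for every oriented cell $j$ with a predecessor. For the others, set $Q_j=0$. By (6), the vectors of $Q_j$ lie in $N_j$.

If $i$ has $k$ consecutive successors, write
$$u(i,k)=a_i\cdots a_{i+k-1},\qquad T(i,k)=T_{i+k-1}\cdots T_i .$$
On a cycle, $k$ may exceed the number of cells. For $k=0$, the maps $\rho_{u(i,0)}$ and $T(i,0)$ are identities. Define
$$Y_j=\sum_{k\ge0}\rho_{u(j-k,\,k)}\,Q_{j-k}\,T(j-k,k)^{-1},\tag{8}$$
where the sum runs over the $k$ for which $j-k$ exists.

The sum is finite. Indeed, the vectors that span $N_{j-k}$ have a smaller forward word than $j-k$, and the difference appears by depth $2n$. By Claim 6, the terms with $k\ge2n$ vanish. By (6), every term lies in $N_j$. If $j$ has a predecessor, then
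$$Y_j=Q_j+\rho_{a_{j-1}}Y_{j-1}T_{j-1}^{-1}.\tag{9}$$

**Claim 7.** *The tuples $X_i=B_i+Y_i+Y_{\bar i}$, over the positive cells $i$, form bases adapted to both flags, and $\varphi_{a_i}[X_i]=[X_{i+1}]\,T_i$.*

*Proof.* The tuples $Y_i$ and $Y_{\bar i}$ lie in $N_i$ and $N_{\bar i}$. So the change of basis is unitriangular for the product order on pairs of full words. It therefore preserves the flags of every depth.

Let $a=a_i$ and $\pi=\rho_a\rho_{a^*}$. Apply (9) to $j=i+1$. Both terms on the right involve only vectors with letter $a^*$, so
$$\pi Y_{i+1}T_i=Z_i'+\rho_aY_i .$$
Next apply (9) to $j=\bar i$, whose predecessor is $\overline{i+1}$, with block $T_i^{-1}$. After multiplying by $\rho_a$, we get
$$\rho_aY_{\bar i}=-Z_i''+\pi Y_{\overline{i+1}}\,T_i .$$
Combining these two identities with (7),
$$\rho_aX_i=B_{i+1}T_i+\pi Y_{i+1}T_i+\pi Y_{\overline{i+1}}\,T_i=\pi X_{i+1}T_i .$$
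The claim follows from (5). ∎

**Summation.** Evaluating (8) term by term takes up to $2n$ rounds. We cannot simply square one matrix, because different cells push their errors along different words. Claim 6 resolves this: of the map $\rho_u$, we need only $d_u$ columns.

Let $P_u$ be the matrix of $\rho_u$ restricted to the $d_u$ basis vectors whose full word begins with $u$. Let $x[u]$ denote the coordinates of $x$ on those vectors. If $x$ involves only vectors whose word at depth $|u|$ is at most $u$, then Claim 6 gives
$$\rho_ux=P_u\,x[u].\tag{10}$$

> **Algorithm 2** Push-Errors
>
> **Output:** the sums $Y_j$ in (8)
>
> 1. $Y_j\gets Q_j$ for every oriented cell $j$; initialize $P_a$ from $\Phi_a$
> 2. **for** $L=1,2,4,\dots$ **while** $L<2n$:
> 3.   **for** all oriented cells $i$ with $L$ successors, simultaneously, with $u=u(i,L)$:
> 4.     $Y_{i+L}\gets Y_{i+L}+P_u\;Y_i[u]\;T(i,L)^{-1}$
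> 5.   **for** each occurring open word $uu'$ with $|u|=|u'|=L$:
> 6.     $P_{uu'}\gets P_{u'}\cdot\big(\text{rows }u'\text{ and columns }uu'\text{ of }P_u\big)$
> 7.   compute $i+2L$ and $T(i,2L)=T(i+L,L)\,T(i,L)$ wherever they exist

**Claim 8.** *Algorithm 2 computes the sums (8) in $O(S\log n)$ time.*

*Proof.* At the start of round $L$, the tuple $Y_j$ is the sum of the terms with $k<L$. It lies in $N_j$, so (10) applies, and Line 4 adds exactly the terms with $L\le k<2L$.

For Line 6, let $b$ be a basis vector whose full word begins with $uu'$. By Claim 6, $\rho_ub$ involves only vectors whose word at depth $L$ is at most $u'$. So (10) applies again. When the loop ends, all non-zero terms have been added.

For the running time, we group the products by their left factor. In Line 4, the cells whose forward word begins with $u$ have total size $d_u$. In Line 6, the words $uu'$ with a fixed $u'$ have total dimension at most $d_{u'}$, because by (3), $d_{uu'}$ counts the basis vectors with words $u^*$ and $u'$. Thus each $P_u$ is multiplied by at most $2d_u$ columns, and (4) bounds the total by $O(S)$.

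The operations with the blocks $T(i,L)$ take $O(r\,n_v^{\omega-1})$ time for a cell of size $r$ in a joint $v$. These also add up to $O(S)$. ∎

Claims 4, 7, and 8 give the main result.

**Theorem 9.** *Compatible bases of a flag diagram, over any field, can be computed deterministically in $O(S\log n)\subseteq O(n^\omega\log n)$ time. The words and widths of the resulting tracks, and the similarity classes of their monodromies in a given direction, are invariants of the diagram and are additive under direct sums. A string of width one is indecomposable, and so is a band with indecomposable monodromy.*

*Proof.* Run Algorithms 1 and 2 and form the tuples of Claim 7. Number the cells of each path or cycle $1,\dots,k$, and replace $X_i$ with $X_i\,T(1,i-1)$. This turns every block into the identity, except for the last block of a cycle, which becomes $T(1,k)$. The bases are now compatible. These steps, and the computation of the $Q_j$, take $O(S)$ time.

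The subspaces $U_w$ are defined without choices and respect direct sums. Take the two words $w$ and $u$ of a cell at a sufficiently large depth. The cell is a basis of the quotient
$$(U_w\cap U_u)\,\big/\,(U_w^-\cap U_u+U_w\cap U_u^-),$$
and $T_i$ is the map that $\varphi_{a_i}$ induces between such quotients. This proves invariance and additivity.

It also shows that a decomposition of a track into two non-zero summands splits all of its quotients, compatibly with the isomorphisms $T_i$. For a string, this requires width at least two. For a band, it decomposes the monodromy. ∎

A string of width $r$ is a sum of $r$ strings of width one. Splitting a band further is the similarity problem for a single matrix. Its Frobenius form takes $O(r^\omega\log r\log\log r)$ time [22], and what remains after that is polynomial factorization.

**Remark.** The bound is optimal up to the logarithm, even for one joint and no links. Consider the factorization
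$$\begin{pmatrix}I&B&0\\0&I&0\\A&0&I\end{pmatrix}=\begin{pmatrix}I&0&0\\0&I&0\\A&-AB&I\end{pmatrix}\begin{pmatrix}I&B&0\\0&I&0\\0&0&I\end{pmatrix}.$$
Take the flag spanned by the initial columns of the left-hand side and the flag spanned by the final standard vectors. Up to order and scaling, the only basis adapted to both consists of the columns of the first factor. So compatible bases reveal the product $AB$.

## 7 Four Diagrams

**Summary.** Table 1 lists the flag diagrams used in this section.

| Input | Joints | Flags | Time |
|---|---|---|---|
| Module over a string algebra | its spaces | images and kernels | $O(S\log n)$ |
| Periodic zigzag | homology at a cut | bars leaving the cut | $O(m^\omega\log m)$ |
| Complex modulo $xy$ | generators, by degree | horizontal and vertical bars | $O(n^\omega\log n)$ |
| Sum of two-parameter intervals | generators of a resolution | horizontal and vertical bars | $O(n^\omega\log n)$ |

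*Table 1: Four applications of Theorem 9.*

We say that adapted bases of the sides are *matched* if every link carries classes of basis vectors to classes of basis vectors. Compatible bases give matched ones: use them on both sides, but replace $X_1$ with $X_1T$ on the incoming side of each band.

### 7.1 String algebras

Throughout this subsection, we assume the following **setting**: a quiver representation with spaces of dimensions $n_v$, in which

- every vertex has at most two incoming and at most two outgoing arrows;
- every arrow has a non-zero composition with at most one arrow at each of its ends.

This includes all modules over string algebras and, more generally, over special biserial algebras. The quiver is part of the input.

**Theorem 10.** *In $O(S\log n)$ time, one can find bases in which every arrow pairs some basis vectors with basis vectors and sends the rest to zero, except for one monodromy block per band.*

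*Proof.* At a vertex, the non-zero compositions form a partial matching between the incoming and the outgoing arrows. So we can assign the ends of the arrows to two sides, such that each side has at most one incoming arrow $\alpha$ and one outgoing arrow $\beta$, with $\beta\alpha=0$. A missing arrow counts as zero.

Give this side the flag $\operatorname{im}\alpha\subseteq\ker\beta\subseteq H_v$. Link $H_v/\ker\beta$ with $\operatorname{im}\beta$ through the isomorphism induced by $\beta$. This takes $O(S)$ time. Now apply Theorem 9. A basis vector either lies in $\ker\beta$ or has the top letter. Since $\operatorname{im}\beta$ is the bottom of its flag, the link equations are equalities of vectors. ∎

For two parallel arrows, Theorem 10 computes the Kronecker form of a pencil, with its transformation matrices, up to the similarity of one invertible block. For two loops, it decomposes a pair of matrices with $AB=BA=0$, the problem of [14].

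### 7.2 Periodic zigzags

Throughout this subsection, we assume the following **setting**: a zigzag of simplicial complexes of bounded dimension, $K_0\leftrightarrow K_1\leftrightarrow\dots\leftrightarrow K_q=K_0$, which changes by one simplex at each step and whose indices are taken modulo $q$. Let $m=q+|K_0|$.

**Theorem 11.** *In $O(m^\omega\log m)$ time, one can compute the bars and the monodromy of the homology of a periodic zigzag, together with a data structure that reports any compatible representative of size $C$ in $O(\log m+C)$ time.*

*Proof.* Cut the circle at $0$. Pad the zigzag by building up $K_0$ before it and taking down $K_q$ after it. Apply Lemma 2 and restrict the bars to $[0,q]$.

*The diagram.* There is one joint, $\mathsf H_p(K_0)=\mathsf H_p(K_q)$. Its first side has the basis given by the bars alive at $0$. Call such a bar $[0,d]$

- *through*, if $d=q$;
- *killed*, if $d<q$ and the map between $d$ and $d+1$ points forward;
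- *cut*, otherwise.

The letter of a bar is $d$. The killed bars come first, by increasing $d$. Then come the through bars, and then the cut bars, by decreasing $d$. The second side is the mirror image, for the bars alive at $q$. We link the two through letters, pairing the two ends of each through bar. The change of basis between the sides is a linear system modulo boundaries, solved in $O(m^\omega)$ time.

*The new bars.* Let $e'$ and $e$ be bars on the first side, and suppose $e'$ has the smaller letter. Then the shorter of the two is either $e'$ and killed, or $e$ and cut. In both cases, the identity on their common indices is a morphism from $e$ to $e'$, and it vanishes at $q$. The mirror statement holds on the second side.

Theorem 9 gives matched bases. Pair their vectors with the old ones, respecting letters and links. Each new vector is a combination of old vectors with equal or smaller letters. Map each old bar by the same combination of identities and of the morphisms above. For a through bar, the coefficients on through bars agree at its two ends, because both the old and the new bases are matched. We use these coefficients once and add the lower terms from both ends. Bars that reach neither end are left fixed.

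This defines an endomorphism of the homology of the zigzag on $[0,q]$. At every index it is block-triangular, with invertible diagonal blocks, so it is an automorphism. The images of the old bars form a new decomposition whose ends are the matched bases. Gluing the ends gives bars that wind around the circle and the monodromy.

*The representatives.* For an old bar alive at $0$, write
$$z(i)=z(0)+\sum_{0<t_\tau\le i}c_\tau\,\partial\tau .$$
Replace the condition $t_\tau\le i$ with $\min\tau\le i$. This changes $z(i)$ by boundaries of simplices present in $K_i$, so the class stays the same. By Lemma 2, for a killed bar the formula gives zero at all later indices. If an old bar contributes to a new one through the first side, then at every index of the new bar it is either alive or already killed. So the formula is valid wherever we need it.

The times $\min\tau$ do not depend on the bar. Hence we can combine the representatives by combining their vectors $(z(0),c)$, which have length $O(m)$. For all the bars, this is one matrix product. The second side is symmetric, with times $\max\tau$, and a through bar receives the sum of its two contributions. In each new representative, the coefficient of a simplex changes only when one of its cofaces is inserted or deleted. So each fits in an interval tree of size $O(m)$, as in Section 2. ∎

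### 7.3 Complexes modulo $xy$

Throughout this subsection, we assume the following **setting**: a free module $\mathcal C$ over $\mathbb F[x,y]/(xy)$ with $n$ generators, graded by an abelian group, and a homogeneous differential $\partial$ that vanishes modulo $(x,y)$. The degree of $\partial$ is linearly independent, over $\mathbb Z$, of the degree of $x$, and also of the degree of $y$.

Reduced knot Floer complexes modulo $xy$ have this form [8]. We call the terms of $\partial$ with a power of $x$ *horizontal* arrows, and those with a power of $y$ *vertical* arrows.

**Theorem 12.** *In $O(n^\omega\log n)$ time, one can find a homogeneous basis of $\mathcal C$ in which every generator meets at most one horizontal and one vertical arrow, except for one monodromy block per band.*

*Proof.* The joints are the homogeneous components of $H=\mathcal C/(x,y)\mathcal C$.

The complex $\mathcal C/y\mathcal C$ is a direct sum of filtered chain complexes, written over $\mathbb F[x]$. Ordinary persistence gives it a homogeneous basis of unpaired cycles and of pairs $\partial e=x^\ell\tilde e$ with $\ell\ge1$. Give an unpaired cycle the letter $\mathsf f$, a source $e$ the letter $\mathsf s_\ell$, and its target $\tilde e$ the letter $\mathsf t_\ell$. Within a joint, order the letters as
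$$\mathsf t_1<\mathsf t_2<\dots<\mathsf f<\dots<\mathsf s_2<\mathsf s_1,$$
and link sources to their targets.

The resulting flag does not depend on the basis. Its subspaces are the images in $H$ of the elements $z$ such that $x^\ell z$ is a boundary, $z$ is a cycle, or $x^\ell$ divides $\partial z$. The links are induced by $\partial/x^\ell$. The second side comes from $\mathcal C/x\mathcal C$ in the same way.

Let $g'$ and $g$ be generators of the same degree, and suppose $g'$ has the smaller letter. There is a chain map from the summand of $g$ to that of $g'$ which sends $g$ to $g'$ and sends the partner of $g$, if there is one, to a multiple of $x$:

- if both are sources or both are targets, with exponents $\ell$ and $\ell'$, send the partner of $g$ to $x^{|\ell-\ell'|}$ times the partner of $g'$;
- otherwise $g'$ is a cycle and $g$ is not a target; send the partner of $g$ to zero.

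Theorem 9 gives matched bases. As in Section 7.2, combine these chain maps and the identities between equal summands, using the coefficients of the new basis vectors. We get an endomorphism of $\mathcal C/y\mathcal C$ that induces the change of basis modulo $x$. By the graded Nakayama lemma, it is an automorphism.

After multiplying by $T^{-1}$ at the twisted links, we have lifted the compatible bases of $H$ to a basis of $\mathcal C/y\mathcal C$ with the required horizontal arrows. Do the same for $\mathcal C/x\mathcal C$. The two lifts agree in $H$, so together they define a basis of $\mathcal C$. Apart from Theorem 9, we used two persistence computations and $O(1)$ matrix products. ∎

### 7.4 Two-parameter barcodes

Throughout this subsection, we assume the following **setting**: a finite-dimensional $\mathbb Z^2$-graded module over $\mathbb F[x,y]$ that is a direct sum of interval modules, given by a minimal free resolution $\mathcal F$ with $n$ generators in total.

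Minimal resolutions of two-parameter homology can be computed in matrix multiplication time [13]. The idea that boundary curves determine the intervals is due to Brüstle, Oudot, Scoccola, and Thomas [2].

**Corollary 13.** *The intervals of the module, with their multiplicities, can be computed in $O(n^\omega\log n)$ time.*

*Proof.* Apply Theorem 12 to $\mathcal C=\mathcal F/xy\mathcal F$, graded by $\mathbb Z^2$ and by homological degree. Minimal resolutions are unique and additive, and so are the tracks, by Theorem 9. It therefore suffices to consider one interval $I$.

The unit squares with lower-left corners in $I$ form a simple polygon between two staircases. The homology of $\mathcal C/y\mathcal C=\mathcal F/y\mathcal F$ consists of the cokernel of $y$ on the module and of the kernel of $y$, shifted by $(0,1)$. Their bars are the bottom and the top sides of the polygon. Hence the horizontal pairs join the endpoints of the horizontal sides, and no generator is unpaired. Symmetrically, the vertical pairs join the endpoints of the vertical sides.

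Each corner of the polygon lies on exactly one side of each kind. So there is one generator per corner, and the links form a single band of width one that traces the boundary of $I$. In a direct sum, the bands are therefore the boundaries of the distinct intervals, and their widths are the multiplicities. ∎

**Remark.** Corollary 13 relies on the promise that the module is a sum of intervals. Unlike the cubic algorithm of [11], it neither verifies this promise nor returns the isomorphism. For the decomposition of general multiparameter modules, see [11, 12].

## References

[1] T. Beelen and P. Van Dooren. An improved algorithm for the computation of Kronecker's canonical form of a singular pencil. *Linear Algebra Appl.* 105, 1988.

[2] T. Brüstle, S. Oudot, L. Scoccola, and H. Thomas. Counts and end-curves in two-parameter persistence. Preprint, 2025.

[3] I. Burban and Y. Drozd. Derived categories of nodal algebras. *J. Algebra* 272, 2004.

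[4] D. Burghelea and T. K. Dey. Topological persistence for circle-valued maps. *Discrete Comput. Geom.* 50, 2013.

[5] M. C. R. Butler and C. M. Ringel. Auslander–Reiten sequences with few middle terms and applications to string algebras. *Comm. Algebra* 15, 1987.

[6] A. Chistov, G. Ivanyos, and M. Karpinski. Polynomial time algorithms for modules over finite dimensional algebras. *ISSAC*, 1997.

[7] G. Carlsson and V. de Silva. Zigzag persistence. *Found. Comput. Math.* 10, 2010.

[8] I. Dai, J. Hom, M. Stoffregen, and L. Truong. More concordance homomorphisms from knot Floer homology. *Geom. Topol.* 25, 2021.

[9] T. K. Dey, A. Haas, and M. Lipiński. Computing Conley–Morse persistence barcode efficiently by updating matrix decompositions. arXiv:2608.06507, 2026.

[10] T. K. Dey, T. Hou, and D. Morozov. Apex representatives. *SoCG*, 2025. arXiv:2502.17704.

[11] T. K. Dey, J. Jendrysiak, and M. Kerber. Decomposing multiparameter persistence modules. arXiv:2504.08119, 2025.

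[12] T. K. Dey and M. Lavrenko. Decomposing persistence modules efficiently in theory and practice. arXiv:2612.00575, 2026.

[13] T. K. Dey, M. Lavrenko, and S. Mukherjee. An optimal algorithm for computing minimal homology presentation and resolution in 2-parameter. arXiv:2612.05934, 2026.

[14] I. M. Gelfand and V. A. Ponomarev. Indecomposable representations of the Lorentz group. *Russian Math. Surveys* 23, 1968.

[15] J. Hanselman, J. Rasmussen, and L. Watson. Bordered Floer homology for manifolds with torus boundary via immersed curves. *J. Amer. Math. Soc.* 37, 2024.

[16] R. M. Karp, R. E. Miller, and A. L. Rosenberg. Rapid identification of repeated patterns in strings, trees and arrays. *STOC*, 1972.

[17] W. Keller-Gehrig. Fast algorithms for the characteristic polynomial. *Theoret. Comput. Sci.* 36, 1985.

[18] N. Milosavljević, D. Morozov, and P. Skraba. Zigzag persistent homology in matrix multiplication time. *SoCG*, 2011.

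[19] D. Morozov and P. Skraba. Persistent (co)homology in matrix multiplication time. arXiv:2412.02591.

[20] L. A. Nazarova and A. V. Roiter. A problem of I. M. Gelfand. *Funct. Anal. Appl.* 7, 1973.

[21] C. M. Ringel. The indecomposable representations of the dihedral 2-groups. *Math. Ann.* 214, 1975.

[22] A. Storjohann. Deterministic computation of the Frobenius form. *FOCS*, 2001.

[23] W. Zhou, G. Labahn, and A. Storjohann. Computing minimal nullspace bases. *ISSAC*, 2012.
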